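\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Linear degenerations of flag varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

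\begin{abstract}
Cerulli Irelli, Fang, Feigin, Fourier and Reineke described the flat locus, the flat irreducible locus and the PBW locus in the family of linear degenerations of the type $A$ flag variety. We give short proofs of their three main theorems. The geometry of the fibers is obtained from two operations, moving one generator and forgetting one subspace. The realization as highest weight orbit closures then follows from flatness and reducedness, with no use of monomial bases or Demazure modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n+1$. The flag variety $\SL_{n+1}/B$ parametrizes chains $U_1\subset\dots\subset U_n$ of subspaces of $V$ with $\dim U_i=i$. Given a tuple $f=(f_1,\dots,f_{n-1})$ of endomorphisms of $V$, replace the inclusions by the conditions $f_iU_i\subset U_{i+1}$. They define a projective scheme $\Fl^f$, called a linear degenerate flag variety. These schemes are the fibers of a morphism $\pi:Y\to R$ to the space $R=\mathrm{End}(V)^{n-1}$.

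This family was studied by Cerulli Irelli, Fang, Feigin, Fourier and Reineke in \cite{CFFFR}. It contains Feigin's PBW degenerate flag variety $(\SL_{n+1}/B)^a$, which is defined as an orbit closure in a PBW graded representation \cite{Fe1}. That variety was described by linear algebra in \cite{Fe2}, treated as a quiver Grassmannian in \cite{CFR1}, and recognized as a Schubert variety in \cite{CL}.

The group $G=\GL(V)^n$ acts on $R$ by change of bases. Its orbits $\cO_\br$ are labeled by the ranks $r_{a,b}$ of the maps $f_{b-1}\cdots f_a$, for $1\le a<b\le n$. Two rank tuples are distinguished:
\[
r^1_{a,b}=n+1-b+a,\qquad r^2_{a,b}=n-b+a.
\]
We are concerned with three subsets of $R$:
\begin{itemize}
\item $U_{\rm flat}$, the set of $f$ such that $\pi$ is flat along $\Fl^f$;
\item $U_{\rm flat,irr}$, the set of $f\in U_{\rm flat}$ such that $\Fl^f$ is irreducible;
\item $U_{\rm PBW}$, the union of the orbits of tuples made up of identity maps and of projections along pairwise distinct vectors of a fixed basis.
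\end{itemize}
Our goal is to give short proofs of the following three theorems, which are the main results of \cite{CFFFR}.

\begin{thma}\leavevmode
\begin{itemize}
\item[a)] A tuple lies in $U_{\rm flat}$ exactly when its orbit degenerates to $\cO_{\br^2}$.
\item[b)] For $f\in U_{\rm flat}$ the scheme $\Fl^f$ is reduced, is a local complete intersection, and has a cellular decomposition.
\item[c)] For $f\in\cO_{\br^2}$ it has $\frac1{n+1}\binom{2n}{n}$ irreducible components.
\end{itemize}
\end{thma}

\begin{thmb}\leavevmode
\begin{itemize}
\item[a)] A tuple lies in $U_{\rm flat,irr}$ exactly when its orbit degenerates to $\cO_{\br^1}$.
\item[b)] For $f\in U_{\rm flat}$, irreducibility and normality of $\Fl^f$ are equivalent.
\item[c)] For $f\in\cO_{\br^1}$ one has $\Fl^f\simeq(\SL_{n+1}/B)^a$.
\end{itemize}
\end{thmb}

\begin{thmc}
Let $f\in U_{\rm PBW}$. Then $\Fl^f$ is isomorphic to a Schubert variety, and a unipotent group acts on it with a dense open orbit. It is a degeneration of PBW type: for every regular dominant weight $\lambda$, it is isomorphic to the highest weight orbit closure in a projectivized partial PBW degeneration of the irreducible module $V(\lambda)$.
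\end{thmc}

The original proofs of Theorems A and B work at extremal orbits and transfer the results by semicontinuity. The orbits bounding the two loci are found through a chain of rank inequalities. Reducedness rests on a duality of arc diagrams and on an explicit exact sequence for every component. Non-normality is shown by constructing cells in the intersection of two components, and normality is deduced from the known normality of $(\SL_{n+1}/B)^a$. The proof of Theorem C passes through Demazure modules and the monomial bases of \cite{FFL,Fou}. The later descriptions of the two loci for partial flags \cite{CFFFR2}, and of the flat irreducible locus for Dynkin quivers \cite{CFR2}, also go through the bounding orbits.

We replace these steps by three observations and a direct check in codimension one.
\begin{enumerate}
\item Every tangent vector to $\Fl^f$ is a sum of tangent vectors to curves, each of which moves a single generator of the subrepresentation. Hence \emph{every} fiber of $\pi$ is generically reduced (Proposition \ref{smooth}).
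\item The map forgetting one subspace is surjective, and its fibers are Grassmannians at least as large as for classical flags (Lemma \ref{forget}). This reduces the necessity of the rank conditions for flatness to the case of one linear map. It also shows that $\Fl^f$ is connected, so that normal fibers are irreducible.
\item In a flat family with reduced special fiber, a function which stays finite along enough curves has no pole. So the classical embeddings in $\PP(V(\lambda))$, suitably rescaled, converge to the embedding required in Theorem C (Theorem \ref{orbit}).
\end{enumerate}
The argument also lists the irreducible components of all fibers over $U_{\rm flat}$ (Theorem \ref{components}).

Several ideas are taken from earlier work, and we prove what we use of them. The stratification by isomorphism type is from \cite{CFR1}. Formula \eqref{codim} is an explicit form of the computation in \cite[Section 3.3]{CFFFR}, and the non-crossing diagrams and the cells are those of \cite[Section 6]{CFFFR}. Serre's criterion was applied to degenerate flag varieties in \cite{FF,CFR1}. Lifting tangent vectors is a classical test for generic reducedness, discussed in this context in \cite{Hu}. Connectedness is known by other methods, see \cite[Section 2]{FeFe}. The Schubert realization is that of \cite{CL}. Group actions of the kind used below appear in \cite{CFR1,CFFFR,CFFFR2}, and weighted PBW degenerations are treated as Gr\"obner degenerations in \cite{FFFM}. The auxiliary identification of the degenerate modules with Demazure modules in \cite{CFFFR} is neither used nor reproved here.

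Section \ref{setup} fixes notation and states the standard facts we need. Section \ref{quiver} deals with strata and tangent spaces, and Section \ref{loci} determines the two flat loci. The geometry of the flat fibers is treated in Section \ref{flat}. Section \ref{pbw} proves Theorem C and Theorem B c).

\section{Setup}\label{setup}

We work over $\CC$ and put $N=n(n+1)/2$ and $Z=\Gr_1(V)\times\dots\times\Gr_n(V)$. Points of $Z$ are written $U=(U_1,\dots,U_n)$. We use the conventions $f_n=0$ and $U_{n+1}=V$. For $1\le a\le b\le n+1$ let
\[
f_{a,b}=f_{b-1}\cdots f_a,\qquad K_{a,b}=\ker f_{a,b},\qquad k_{a,b}=\dim K_{a,b}.
\]
Thus $f_{a,a}=\mathrm{id}$, and $K_{a,n+1}=V$ for $a\le n$. The closure of $\cO_\br$ contains $\cO_{\br'}$ if and only if $\br\ge\br'$ componentwise \cite{AdF}. Therefore
\begin{align}
Gf\text{ degenerates to }\cO_{\br^2}&\iff k_{a,b}\le b-a+1\text{ for all }a<b\le n,\label{r2}\\
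Gf\text{ degenerates to }\cO_{\br^1}&\iff k_{a,b}\le b-a\text{ for all }a<b\le n.\label{r1}
\end{align}

The subscheme $Y\subset R\times Z$ is defined by the vanishing of the maps $U_i\to V/U_{i+1}$ induced by the $f_i$. Locally these are $\sum_i i(n-i)=\dim Z-N$ equations. For fixed $U$ they are independent linear conditions on $f$. So $Y$ is a vector bundle over $Z$, and it is smooth and irreducible of dimension $\dim R+N$. We give $\Fl^f=\pi^{-1}(f)$ the structure of a scheme-theoretic fiber. It is non-empty, since $U_1,U_2,\dots$ can be chosen one after another.

We use three facts from commutative algebra, see \cite[Sections 13, 15, 17 and 23]{Mat}.
\begin{itemize}
\item[(F1)] By Krull's theorem, all components of $\Fl^f$ have dimension at least $N$. If $\dim\Fl^f=N$, then $\Fl^f$ is a local complete intersection, hence Cohen--Macaulay.
\item[(F2)] A morphism of smooth irreducible varieties is flat at a point if and only if the local dimension of the fiber there is the difference of their dimensions. Hence $f\in U_{\rm flat}$ if and only if $\dim\Fl^f=N$.
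\item[(F3)] A Cohen--Macaulay scheme of finite type is reduced if it is smooth on a dense open set. It is normal if its singular locus has codimension at least two.
\end{itemize}

\section{Tools from quiver representations}\label{quiver}

In this section $f\in R$ is arbitrary.

\subsection{Segments and strata}

We need Gabriel's theorem \cite{Ga} for the quiver $1\to\dots\to n$. It says that any chain of linear maps $M_1\to\dots\to M_n\to0$ has generators $u_s\in M_{a_s}$, each with an integer $b_s>a_s$, such that $u_s$ maps to zero at the vertex $b_s$, and the images of the $u_s$ with $a_s\le i<b_s$ form a basis of $M_i$ for every $i$.

\begin{definition}
A \emph{type} $\beta$ is a finite multiset of segments $s=[a_s,b_s)$, with $1\le a_s<b_s\le n+1$, such that each $i\in\{1,\dots,n\}$ lies in exactly $i$ segments. A segment is an \emph{arc} if $b_s\le n$, and a \emph{ray} otherwise. Write $K_s=K_{a_s,b_s}$. A \emph{frame} of type $\beta$ is a family $(u_s)\in\prod_{s\in\beta}K_s$ such that, for every $i$, the vectors
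\begin{equation}\label{span}
f_{a_s,i}\,u_s\qquad(s\ni i)
\end{equation}
are linearly independent.
\end{definition}

A type is determined by its arcs, and it satisfies $\sum_s(b_s-a_s)=N$. For a frame, the spans $U_i$ of the vectors \eqref{span} form a point of $\Fl^f$. By Gabriel's theorem every point arises in this way. The number of segments containing both $a$ and $b$, for $a\le b$, is $\dim f_{a,b}U_a$, and these numbers determine $\beta$. So the points having a frame of type $\beta$ form a locally closed subset $\cS_\beta$, and the finitely many $\cS_\beta$ partition $\Fl^f$.

For an arc $s$ of $\beta$, let $c_s$ be the number of other members $s'$ of $\beta$ with
\begin{equation}\label{cross}
a_{s'}\le a_s<b_{s'}\le b_s.
\end{equation}
These members are arcs as well.

\begin{lemma}\label{strata}
Let $U\in\cS_\beta$. Then $\cS_\beta$ is irreducible, and
\begin{align}
\dim\cS_\beta&=\sum_{s}\dim\,(U_{a_s}+K_s)/U_{a_s},\label{dim}\\
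N-\dim\cS_\beta&=\sum_{\text{arcs }s}\bigl((b_s-a_s+1-\dim K_s)+c_s\bigr).\label{codim}
\end{align}
\end{lemma}

\begin{proof}
The frames of type $\beta$ form an open subset of the vector space $\prod_sK_s$, and this subset maps onto $\cS_\beta$. The fiber over $U$ is open in $\prod_s(K_s\cap U_{a_s})$. In the basis \eqref{span} one sees that $K_s\cap U_{a_s}$ has dimension $1+c_s$ for an arc and $a_s$ for a ray. So all fibers have the same dimension, and \eqref{dim} follows. A ray contributes $n+1-a_s=b_s-a_s$ to \eqref{dim}, and an arc contributes $\dim K_s-1-c_s$. Subtracting from $N=\sum_s(b_s-a_s)$ gives \eqref{codim}.
\end{proof}

\subsection{Moving one generator}

Let $\bar f_{a,b}:V/U_a\to V/U_b$ be the map induced by $f_{a,b}$. Linearizing the equations shows that a tangent vector to $\Fl^f$ at $U$ is a tuple of maps $\varphi_i:U_i\to V/U_i$ with $\bar f_{i,i+1}\varphi_i=\varphi_{i+1}f_i$, as in \cite[Section 4]{CR}. Given a frame of $U$, such a tuple is determined by the values $\varphi_{a_s}(u_s)$, and $\varphi_{a_s}(u_s)$ is killed by $\bar f_{a_s,b_s}$. Hence
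\begin{equation}\label{tangent}
\dim T_U\Fl^f\le\sum_s\dim\ker\bar f_{a_s,b_s}.
\end{equation}

\begin{proposition}\label{smooth}
For every $f\in R$, the scheme $\Fl^f$ is smooth on a dense open subset.
\end{proposition}

\begin{proof}
The strata are locally closed and finite in number, so the union of their interiors is dense. Let $U$ be an interior point of $\cS_\beta$, and choose a frame of $U$. We claim that, for every segment $s=[a,b)$ of $\beta$,
\[
f_{a,b}^{-1}(U_b)=U_a+K_{a,b}.
\]
Granting this, the sums in \eqref{dim} and \eqref{tangent} agree. Then $\dim T_U\Fl^f\le\dim\cS_\beta=\dim_U\Fl^f$, and $U$ is a smooth point.

For a ray both sides of the claim are $V$. For an arc the inclusion $\supset$ is clear, so let $f_{a,b}w\in U_b$. Replace $u_s$ by $u_s+tw$, keep the other generators, and let $U_i(t)$ be the span of the resulting vectors \eqref{span}. For $t$ near $0$ we have $\dim U_i(t)=i$, and $U_b(t)=U_b$ because $b\notin s$. The maps $f_i$ send each spanning vector to a spanning vector or to zero, except that $f_{a,b-1}(u_s+tw)$ is sent to $tf_{a,b}w\in U_b(t)$. Thus $U(t)$ lies in $\Fl^f$. It stays in $\cS_\beta$ for $t$ near $0$, so the dimension of
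\[
f_{a,b}U_a(t)=f_{a,b}U_a+\CC\,tf_{a,b}w
\]
is constant. This means that $f_{a,b}w\in f_{a,b}U_a$, that is, $w\in U_a+K_{a,b}$.
\end{proof}

\section{The two flat loci in \texorpdfstring{$R$}{R}}\label{loci}

\subsection{Forgetting one subspace}

For $I\subset\{1,\dots,n\}$, let $\Fl^f_I$ be the projective variety of tuples $(U_i)_{i\in I}$ with $\dim U_i=i$ and $f_{i,j}U_i\subset U_j$ for all $i<j$ in $I$. Let $N_I$ be the dimension of the classical variety of partial flags with dimensions in $I$.

\begin{lemma}\label{forget}
Each $\Fl^f_I$ is non-empty and connected. The number $\dim\Fl^f_I-N_I$ does not decrease when $I$ grows.
\end{lemma}

\begin{proof}
Let $j\notin I$, and let $i<j<l$ be its neighbors in $I\cup\{0,n+1\}$. A fiber of $\Fl^f_{I\cup\{j\}}\to\Fl^f_I$ consists of all $U_j$ with
\[
f_{i,j}U_i\subset U_j\subset f_{j,l}^{-1}(U_l),
\]
where the left space is $0$ if $i=0$. The left space is contained in the right one, and their dimensions are at most $i$ and at least $l$ respectively. So every fiber is a non-empty Grassmannian of dimension at least $(j-i)(l-j)=N_{I\cup\{j\}}-N_I$. The map is proper and $\Fl^f_\emptyset$ is a point, so both statements follow by induction.
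\end{proof}

\begin{proof}[Proof of Theorem A a)]
If the inequalities \eqref{r2} hold, all terms of \eqref{codim} are non-negative. Then $\dim\Fl^f=N$, and $f\in U_{\rm flat}$ by (F2).

Otherwise some $K_{a,b}$ with $a<b\le n$ contains a subspace $K$ of dimension $b-a+2$. The spaces $U_a$ meeting $K$ non-trivially form a special Schubert variety in $\Gr_a(V)$, of codimension $n+2-a-\dim K=n-b$. For each of them $\dim f_{a,b}U_a\le a-1$, so the spaces $U_b\supset f_{a,b}U_a$ form a Grassmannian of dimension at least $(b-a+1)(n+1-b)$. Therefore
\[
\dim\Fl^f_{\{a,b\}}\ge\dim\Gr_a(V)-(n-b)+(b-a+1)(n+1-b)=N_{\{a,b\}}+1.
\]
By Lemma \ref{forget} we get $\dim\Fl^f>N$, so $f\notin U_{\rm flat}$.
\end{proof}

\subsection{Irreducible components}

Call an arc $[a,b)$ \emph{tight} for $f$ if $k_{a,b}=b-a+1$. Call a set of arcs \emph{non-crossing} if no two distinct members satisfy \eqref{cross}. Equivalently, the left ends are distinct, the right ends are distinct, and $a'<a<b'<b$ never occurs for arcs $[a',b')$ and $[a,b)$. These sets are obtained from the non-crossing partitions of $\{1,\dots,n\}$ by joining consecutive elements in each block. Their number is therefore $\frac1{n+1}\binom{2n}{n}$, see \cite{Kr}.

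\begin{theorem}\label{components}
For $f\in U_{\rm flat}$, the irreducible components of $\Fl^f$ are in bijection with the non-crossing sets of tight arcs.
\end{theorem}

\begin{proof}
By (F1) and Lemma \ref{strata}, the components are the closures of the strata of dimension $N$. By \eqref{r2} and \eqref{codim}, a non-empty stratum has dimension $N$ if and only if its arcs are tight and form a non-crossing set without repetitions. It remains to construct a point for each such set $A$.

For $s=[a,b)\in A$ we have $k_{a,b-1}\le b-a<k_{a,b}$, so we can choose $u_s\in K_{a,b}\setminus K_{a,b-1}$. By \eqref{r2} the rank of $f_{j,n}$ is at least $j$. So we can successively choose $z_1,\dots,z_n\in V$ such that the vectors $f_{j,n}z_j$ are linearly independent. Let $g_i=i-\#\{s\in A: s\ni i\}$. At most one arc starts at each vertex, so $0\le g_1\le\dots\le g_n$. Let $U_i$ be spanned by the $i$ vectors
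\[
f_{a_s,i}u_s\quad(s\in A,\ s\ni i),\qquad f_{j,i}z_j\quad(j\le g_i).
\]
The vectors in the first group are independent, because they first become zero at pairwise distinct vertices $b_s$. The map $f_{i,n}$ kills the first group and sends the second to independent vectors. So $\dim U_i=i$, and $U\in\Fl^f$. The $u_s$, together with the vectors $f_{j,i}z_j$ for $g_{i-1}<j\le g_i$ (where $g_0=0$), form a frame of $U$ whose set of arcs is $A$.
\end{proof}

\begin{proof}[Proof of Theorem A c) and Theorem B a)]
For $f\in\cO_{\br^2}$ every arc is tight, which gives the Catalan number. For any $f\in U_{\rm flat}$, the empty set gives one component, and each single tight arc gives another. So $\Fl^f$ is irreducible if and only if no arc is tight. This is condition \eqref{r1}.
\end{proof}

\section{Geometry of the fibers -- the flat locus}\label{flat}

\subsection{Reducedness and cell decompositions}

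For $f\in U_{\rm flat}$, the scheme $\Fl^f$ is a local complete intersection by (F1) and (F2). It is reduced by (F3) and Proposition \ref{smooth}. The next statement completes the proof of Theorem A b).

\begin{proposition}\label{cells}
For every $f\in R$, the variety underlying $\Fl^f$ is a finite disjoint union of locally closed affine spaces, which can be ordered so that all initial unions are closed.
\end{proposition}

\begin{proof}
Apply Gabriel's theorem to the chain $V\to\dots\to V$ given by $f$. Number the generators $e_1,e_2,\dots$ so that their segments $[\alpha_p,\omega_p)$ satisfy $\omega_1\le\omega_2\le\cdots$. The $i$-th copy of $V$ has the basis $e_p^i=f_{\alpha_p,i}e_p$, indexed by $B_i=\{p:\alpha_p\le i<\omega_p\}$. The \emph{leading index} of a non-zero vector $v$ in this copy is the largest $p$ occurring in it. By the choice of numbering, if $v$ has leading index $p$, then
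\begin{equation}\label{lead}
f_{i,j}v\text{ has leading index }p\text{ for }i\le j<\omega_p,\qquad f_{i,\omega_p}v=0.
\end{equation}

Fix subsets $J_i\subset B_i$ with $|J_i|=i$. Let $X_J$ be the set of $U\in\Fl^f$ such that $J_i$ is the set of leading indices of vectors in $U_i$, for every $i$. This is the intersection of $\Fl^f$ with a Schubert cell of $Z$. So it suffices to show that a non-empty $X_J$ is an affine space.

By \eqref{lead}, for $p\in\bigcup_iJ_i$ the set $\{i:p\in J_i\}$ has the form $[a_p,\omega_p)$. For $U\in X_J$, the reduced echelon basis of $U_{a_p}$ contains the unique vector $u_p$ of $U_{a_p}$ in the affine space
\[
L_p=e_p^{a_p}+\mathrm{span}\{e_q^{a_p}:\ q<p,\ q\in B_{a_p}\setminus J_{a_p}\}.
\]
This defines a morphism $X_J\to\prod_pL_p$. Conversely, take any $(u_p)\in\prod_pL_p$. By \eqref{lead}, the vectors $f_{a_p,i}u_p$ with $p\in J_i$ have leading indices $p$, and their spans $U_i$ satisfy $f_iU_i\subset U_{i+1}$. This defines the inverse morphism.
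\end{proof}

\subsection{Normality}

\begin{proof}[Proof of Theorem B b)]
Let $f\in U_{\rm flat}$. By Lemma \ref{forget}, $\Fl^f$ is connected, so it is irreducible if it is normal.

Suppose that it is irreducible, so that $k_{a,b}\le b-a$ for all $a<b\le n$. By \eqref{codim}, the codimension of a stratum is at least the number of its arcs. In view of (F3), it suffices to prove smoothness at every point of the stratum without arcs, and at one point of each non-empty stratum with one arc. By \eqref{tangent}, a point is smooth as soon as $\bar f_{a,b}$ is surjective for each of its segments $[a,b)$. Indeed the kernels then have dimensions $b-a$, which add up to $N$. Surjectivity is automatic for rays, so the stratum without arcs is settled.

Let $[a,b)$ be the only arc of $\beta$, and let $a<i\le b$. More segments contain $i$ than $i-1$, so some segment $s$ starts at $i$. It is a ray, so $K_s=V$. The map $f_{i-1}$ has corank at most one, and the frames form a non-empty open subset of a vector space having $K_s$ as a factor. So a general frame satisfies $\CC u_s+\operatorname{im}f_{i-1}=V$. For a general frame, therefore, all maps $\bar f_{i-1,i}$ with $a<i\le b$ are surjective, and so is their composite $\bar f_{a,b}$.
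\end{proof}

\section{Geometry of the fibers -- the PBW locus}\label{pbw}

Fix a basis $v_1,\dots,v_{n+1}$ of $V$ and a subset $C\subset\{2,\dots,n\}$. Put $h_i=\#\{j\in C:j\le i\}$. For $t\in\CC$ define $f(t)\in R$ as follows. If $j\in C$, then $f_{j-1}(t)$ multiplies $v_j$ by $t$ and fixes the other basis vectors. If $j\notin C$, it is the identity.

In this section $f=f(0)$. As $C$ varies, the orbits of these tuples make up $U_{\rm PBW}$. (The projection sequence $(i_1,\dots,i_k)$ of \cite[Section 5.1]{CFFFR} corresponds to $C=\{i_1+1,\dots,i_k+1\}$.) We have $k_{a,b}=h_b-h_a\le b-a$ for $a<b\le n$. By the previous sections, all $f(t)$ lie in $U_{\rm flat}$, and $\Fl^f$ is reduced and irreducible of dimension $N$.

\subsection{Schubert varieties}\label{schubert}

Let $F_\bullet$ be a complete flag in $\CC^{n+1+|C|}$, and put $M_i=F_{n+1+h_i}/F_{h_i}$. These spaces have dimension $n+1$, and the natural map $M_a\to M_b$ has kernel $F_{h_b}/F_{h_a}$. So the chain $M_1\to\dots\to M_n$ has the same ranks as $f$, and is isomorphic to it. Taking preimages of subspaces identifies $\Fl^f$ with
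\[
\{W_1\subset\dots\subset W_n:\ \dim W_i=i+h_i,\ \ F_{h_i}\subset W_i\subset F_{n+1+h_i}\}.
\]
This is a closed irreducible subvariety of a partial flag variety, stable under the Borel subgroup fixing $F_\bullet$. Hence it is a Schubert variety.

\subsection{The unipotent group}\label{group}

Let $\fn$ be the Lie algebra of strictly lower triangular matrices. As in \cite[Section 5.3]{CFFFR}, give the matrix units $E_{q,p}$, for $p<q$, the degrees
\begin{equation}\label{deg}
\deg E_{q,p}=q-p-\#\{j\in C:p<j<q\}=(q-h_{q-1})-(p-h_p).
\end{equation}
The number $\deg E_{r,q}+\deg E_{q,p}-\deg E_{r,p}$ is $1$ for $q\in C$ and $0$ otherwise. So $\fn$ is filtered, and the associated graded Lie algebra $\fn^C$ is the vector space $\fn$ with the bracket $xf_{1,n}y-yf_{1,n}x$. Let $H=\exp\fn^C$ be the corresponding unipotent group.

For $x\in\fn$ and $1\le k\le n$, consider the strictly lower triangular matrix
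\[
\rho_k^t(x)=f_{1,k}(t)\,x\,f_{k,n}(t).
\]
Directly from the definition,
\[
f_k(t)\rho_k^t(x)=\rho_{k+1}^t(x)f_k(t)\quad(k<n),\qquad \rho^0_k(x)\rho^0_k(y)=\rho^0_k(xf_{1,n}y).
\]
Write $\rho^t(x)=(\rho_k^t(x))_k\in\operatorname{Lie}G$. By the first identity, $\exp\rho^t(x)$ fixes $f(t)$, and so acts on $\Fl^{f(t)}$. By the second, $\rho^0$ is a homomorphism of Lie algebras defined on $\fn^C$. Thus $H$ acts on $\Fl^f$.

The standard flag $U^\circ$, with $U_k^\circ=\langle v_1,\dots,v_k\rangle$, lies in every $\Fl^{f(t)}$. For $p<q$, the matrices $\rho_p^0(x)$ and $x$ have the same $(q,p)$ entry. So if $\rho_p^0(x)U_p^\circ\subset U_p^\circ$ for all $p$, then $x=0$. The orbit $HU^\circ$ therefore has dimension $\dim\fn=N$, and it is open and dense in $\Fl^f$.

\subsection{Highest weight orbits}

Let $\lambda=\sum_k\lambda_k\varpi_k$ be a dominant weight with all $\lambda_k>0$. The group $G$ acts on
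\[
T=\bigotimes_{k=1}^n(\Lambda^kV)^{\otimes\lambda_k},
\]
its $k$-th factor acting on the copies of $\Lambda^kV$. The Pl\"ucker and Segre maps give an equivariant closed embedding $Z\subset\PP(T)$. It sends $U^\circ$ to the line through $v_\lambda=\bigotimes_k(v_1\wedge\dots\wedge v_k)^{\otimes\lambda_k}$. Under the diagonal action of $\fn$, this vector generates the irreducible $\SL_{n+1}$-module $V(\lambda)\subset T$.

Let $V_d(\lambda)$ be the span of the vectors $E_1\cdots E_mv_\lambda$, where $E_1,\dots,E_m\in\fn$ are matrix units of total degree at most $d$. The \emph{partial PBW degeneration} of $V(\lambda)$ is the $\fn^C$-module $V^C(\lambda)=\bigoplus_dV_d(\lambda)/V_{d-1}(\lambda)$. Let $\bar v_\lambda$ be the class of $v_\lambda$ in degree $0$.

\begin{theorem}\label{orbit}
The variety $\Fl^f$ is isomorphic to the closure of $H[\bar v_\lambda]$ in $\PP(V^C(\lambda))$.
\end{theorem}

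\begin{proof}
For $t\ne0$ define $\delta(t)v_j=t^{j-h_j}v_j$ and $\tau_k(t)=\delta(t)f_{k,n}(t)$. By \eqref{deg},
\[
\tau_k(t)\,\rho_k^t(E_{q,p})\,\tau_k(t)^{-1}=\delta(t)f_{1,n}(t)\,E_{q,p}\,\delta(t)^{-1}=t^{\deg E_{q,p}}E_{q,p}
\]
for all $k$. Let $\tau(t)$ be the operator on $T$ given by $(\tau_k(t))_k\in G$, multiplied by the power of $t$ which makes it fix $v_\lambda$. For matrix units of total degree $d$ we obtain
\begin{equation}\label{word}
\tau(t)\,\rho^t(E_1)\cdots\rho^t(E_m)\,v_\lambda=t^d\,E_1\cdots E_m\,v_\lambda.
\end{equation}

Split the filtration, so as to identify $V(\lambda)$ with $V^C(\lambda)$ as a vector space. Let $\sigma(t)$ act on the part of degree $d$ by $t^d$. By \eqref{word}, $t^d\tau(t)^{-1}v$ is polynomial in $t$ for every $v\in V_d(\lambda)$. So the linear map
\[
\iota(t)=\tau(t)^{-1}\sigma(t):V^C(\lambda)\to T
\]
is polynomial in $t$. We shall construct a right inverse to $\iota(0)$ on the cone over $\Fl^f$.

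Let $\cX\subset\mathbb{A}^1\times(T\setminus0)$ be the scheme of pairs $(t,y)$ with $[y]\in\Fl^{f(t)}$. It is a $\CC^*$-bundle over the pullback of $\pi$ along $t\mapsto f(t)$. So it is flat over $\mathbb{A}^1$, and its fiber $\cX_0$ over $0$ is reduced. Choose a linear projection $P:T\to V(\lambda)$, and define on $\cX\setminus\cX_0$
\[
\Phi(t,y)=\sigma(t)^{-1}P\,\tau(t)\,y\in V^C(\lambda).
\]

For $x\in\fn$ and $c\in\CC^*$, put $y(t)=c\exp(\rho^t(x))v_\lambda$. By Section \ref{group}, the curves $(t,y(t))$ lie in $\cX$, and the points $y(0)$ are dense in $\cX_0$. Expand the exponential into products of matrix units and apply \eqref{word}. This shows that $\tau(t)y(t)\in V(\lambda)$. Moreover, as $t\to0$, the vector $t^d\sigma(t)^{-1}E_1\cdots E_mv_\lambda$ tends to the degree $d$ component of $E_1\cdots E_mv_\lambda$, which is $E_1\cdots E_m\bar v_\lambda$ computed in $V^C(\lambda)$. Hence
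\begin{equation}\label{limit}
\iota(t)\Phi(t,y(t))=y(t),\qquad\lim_{t\to0}\Phi(t,y(t))=c\exp(x)\bar v_\lambda,
\end{equation}
where $\exp(x)\in H$.

Let $\ell\ge0$ be minimal such that $t^\ell\Phi$ extends to a regular map on $\cX$. Suppose that $\ell>0$. By \eqref{limit} the extension vanishes at all the points $y(0)$, and hence on the reduced scheme $\cX_0$. By flatness $t$ is not a zero divisor on $\cX$, so the extension can be divided by $t$. This contradicts minimality. Thus $\Phi$ is regular on $\cX$.

Let $\Phi_0$ be its restriction to $\cX_0$. By \eqref{limit} and density, $\Phi_0$ commutes with scalars and $\iota(0)\Phi_0(y)=y$ for all $y\in\cX_0$. So $\Phi_0$ induces a morphism $\phi:\Fl^f\to\PP(V^C(\lambda))$. Its composite with the linear projection defined by $\iota(0)$ is the embedding $\Fl^f\subset\PP(T)$. Since $\Fl^f$ is projective, $\phi$ is a closed embedding. By \eqref{limit} it maps the dense orbit $HU^\circ$ onto $H[\bar v_\lambda]$, so its image is the closure of that orbit.
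\end{proof}

\begin{proof}[Proof of Theorem C and Theorem B c)]
Sections \ref{schubert} and \ref{group} and Theorem \ref{orbit} prove the three assertions of Theorem C. For $C=\{2,\dots,n\}$ we have $f\in\cO_{\br^1}$, and all degrees \eqref{deg} equal $1$. The filtration is then the ordinary PBW filtration, and the orbit closure in Theorem \ref{orbit} is by definition $(\SL_{n+1}/B)^a$.
\end{proof}

\end{document}
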